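\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cS}{\mathcal S}
\newcommand{\sW}{\mathscr W}
\newcommand{\sU}{\mathscr U}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Mbar}{\overline{\mathrm M}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cw}{cw}
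\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}

\title[Global generation of coinvariant bundles]
{A short proof of global generation for coinvariant vector bundles on $\overline{\mathrm M}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chakravarty and Liu proved that a strongly geometrically reducible set of modules over a strongly rational vertex operator algebra defines globally generated bundles of coinvariants on $\Mbar_{0,n}$. We give a short proof. Their generation hypotheses imply that the bottom degree of each module is a special subspace in the sense of Nahm. A single reduction on $\PP^1$, valid for any cyclic vector of degree zero placed at infinity, then settles the smooth case and also removes the tails of a nodal curve one at a time.
\end{abstract}

\maketitle

\section{Introduction}

A globally generated vector bundle on a projective variety defines a morphism to a Grassmannian, and its first Chern class is base point free. On the moduli space $\Mbar_{0,n}$ of stable $n$-pointed rational curves, many such bundles come from representation theory. Irreducible modules $M^1,\dots,M^n$ over a strongly rational vertex operator algebra (VOA) $V$ define a \emph{coinvariant vector bundle} $\V(V;M^\bullet)$ \cite{TUY89,DGT24}, and their bottom degrees $M^i(0)$ give a morphism
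\[
\Psi\colon M^1(0)\ot\cdots\ot M^n(0)\ot\mathcal O_{\Mbar_{0,n}}\longrightarrow \V(V;M^\bullet).
\]
Fakhruddin \cite{Fak12} showed that $\Psi$ is surjective for affine VOAs of positive integer level, and Damiolini and Gibney \cite{DG23} extended this to VOAs strongly generated in degree $1$. For other VOAs global generation can fail \cite{DG23}. Chakravarty and Liu \cite{CL26} recently found conditions on the modules that restore it, whatever the degrees of the generators. The purpose of this paper is to give a short proof of their result.

\subsection{Main theorems}
We keep the lettering of \cite{CL26}. The terms used are recalled in Definitions~\ref{def:pairing} and~\ref{def:sgr}.

\begin{theoremA}[\cite{CL26}]
Let $V$ and $\widetilde V$ be strongly rational VOAs, and let $f\colon\Z\cS\to\mathscr F(\widetilde V)$ be a proportional pairing with constant $k\in\Z_{\ge1}$, defined on a fusion subring $\Z\cS$ of $\mathscr F(V)$. For $M^1,\dots,M^n\in\cS$,
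\[
\det\V\bigl(\widetilde V;f(M^1)\ot\cdots\ot f(M^n)\bigr)\cong\det\V(V;M^\bullet)^{\ot k}.
\]
Hence the left side is globally generated whenever $\det\V(V;M^\bullet)$ is.
\end{theoremA}

\begin{theoremB}[\cite{CL26}]
Let $\cS$ be a strongly geometrically reducible set of irreducible modules over a strongly rational VOA $V$. Then $\Psi$ is surjective for all $n\ge3$ and all $M^1,\dots,M^n\in\cS$. Hence $\V(V;M^\bullet)$ is globally generated on $\Mbar_{0,n}$.
\end{theoremB}

Our subject is Theorem~B. Theorem~A follows quickly from the comparison of first Chern classes in \cite{Cha25}. We include that argument for completeness and claim no novelty for it.

\subsection{Sketch of the proof of Theorem B}
Let $D(M)\subseteq M$ be the span of the vectors $a_{(-1)}v$, where $v\in M$ and $a\in V$ has positive weight. The two generation hypotheses in Theorem~B imply
\begin{equation}\label{N}
M=M(0)+D(M)\tag{N}
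\end{equation}
for every $M\in\cS$ (Lemma~\ref{lem:N}). After this step the generators of $V$ play no further role.

Place modules $M^1,\dots,M^m$ satisfying \eqref{N} at finite points of $\PP^1$. At infinity place any module $E$, possibly reducible, that is generated by one vector $\beta$ of degree zero. Proposition~\ref{prop:cyclic} says that the coinvariants are spanned by $M^\bullet(0)\ot\beta$. Taking $E$ irreducible proves the theorem on smooth curves.

A nodal rational curve has a \emph{tail}, that is, a component containing only one node. Factorization at that node places on the tail the module $\bigoplus_W W'\ot W(0)$ and the vector $\sum_W\id_{W(0)}$, where $W$ runs over the irreducible modules. This vector is cyclic by Schur's lemma, so the same proposition applies. On the rest of the curve the tail is replaced by a marked point carrying a module of $\cS$. That is an instance of the theorem with fewer components, and induction finishes the proof.

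\subsection{Relation to earlier work}
The proof in \cite[Section~3]{CL26} passes through fifteen intermediate results. It lowers degrees along words in strong generators, with a second induction for the modes of $V_1$. At a node it reduces to the identity of an ideal of the Zhu algebra, by induction on words in generators of that algebra. It then carries a module induced from this ideal through an induction over nodal curves, supported by a separate vanishing theorem on such curves. Here \eqref{N} replaces the first of these arguments, cyclicity replaces the second, and cutting at a tail makes the third unnecessary. Zhu algebras and mode transition algebras do not appear. The background results we quote are all used in \cite{CL26} as well, and we use no result of that paper.

Several ideas are borrowed. Reducing to the identity at a node is the idea of \cite[Lemma~3.22]{CL26}, which Proposition~\ref{prop:cyclic} generalizes. That factorization respects fusion subrings was observed in \cite{Cha25}. The space $D(M)$, and the degree reduction in the second half of the proof of Proposition~\ref{prop:cyclic}, are due to Nahm \cite{Nah94}; see also \cite{Hua05}. In Nahm's language \eqref{N} says that $M(0)$ is a \emph{special subspace}, and Lemma~\ref{lem:N} is close to his criterion for recognizing one. Liu \cite[Proposition~3.2]{Liu26} uses Nahm's reduction with any number of points to prove finiteness of coinvariants on $\PP^1$, and notes its similarity to the smooth case of \cite{CL26}. Given Lemma~\ref{lem:N}, his argument also yields that case. What we add is the observation that \eqref{N} and cyclicity suffice on the whole of $\Mbar_{0,n}$.

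\subsection{A reader's guide}
Section~\ref{sec:prelim} states the background. Section~\ref{sec:proof} contains the whole proof of Theorem~B. Section~\ref{sec:examples} checks \eqref{N} directly in examples, and Section~\ref{sec:A} proves Theorem~A.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex operator algebras}
Throughout, $V$ is strongly rational: it is simple, self-contragredient, rational and $C_2$-cofinite, and $V=\C\vac\oplus V_+$ with $V_+=\bigoplus_{k\ge1}V_k$. Let $\sW$ be the finite set of its irreducible modules up to isomorphism. Each $W\in\sW$ is graded as $\bigoplus_{d\ge0}W(d)$, with finite-dimensional pieces and $W(0)\neq0$. Its conformal weight is $\cw(W)$, and its contragredient $W'$ has $W'(0)=W(0)^*$. By a \emph{module} we mean a finite direct sum of irreducible modules with these gradings. For $a\in V_k$ the mode $a_{(p)}$ has degree $k-p-1$.

The \emph{fusion ring} $\mathscr F(V)$ has $\Z$-basis $\sW$, unit $[V]$, and product $[M^1][M^2]=\sum_W N_{M^1M^2}^W[W]$ given by the fusion rules. A set $\cS\subseteq\sW$ is \emph{fusion closed} if its span $\Z\cS$ is closed under this product.

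\begin{definition}[\cite{Cha25}]\label{def:pairing}
Let $\cS$ be fusion closed and contain $V$. A \emph{proportional pairing} with constant $k$ is an injective unital ring homomorphism $f\colon\Z\cS\to\mathscr F(\widetilde V)$ taking each $M\in\cS$ to an irreducible module of conformal weight $k\cw(M)$.
\end{definition}

\subsection{Coinvariant bundles}
Let $C$ be a stable pointed rational curve, with a formal coordinate and a module $M^i$ at each marked point. Write $M^\bullet=\bigotimes_iM^i$ and $M^\bullet(0)=\bigotimes_iM^i(0)$, and define $M^I$ and $M^I(0)$ likewise for a subset $I$ of the indices.

If every component of $C$ has a marked point, the space of coinvariants $\V_C(M^\bullet)$ is the quotient of $M^\bullet$ by the action of the chiral Lie algebra of $C$ \cite{DGT24}. We write $[u]$ for the class of $u$. By \emph{propagation of vacua} \cite{DGT21,DGT24}, adding a marked point with the module $V$ gives an isomorphism $[u]\mapsto[u\ot\vac]$. Coinvariants on an arbitrary stable curve are defined by adding such points.

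The spaces $\V_C(M^\bullet)$ are the fibers of the sheaf $\V(V;M^\bullet)$, and the fiber of $\Psi$ is
\[
\Psi_C\colon M^\bullet(0)\longrightarrow\V_C(M^\bullet),\qquad u\longmapsto[u];
\]
see \cite[Lemma~3.2.1]{DG23}. Changes of coordinates preserve $M^\bullet(0)$, so surjectivity of $\Psi_C$ can be tested in any coordinates.

\begin{theorem}[{\cite[VB corollary and Theorem~7.0.1]{DGT24}}]\label{thm:DGT}
The sheaf $\V(V;M^\bullet)$ is a vector bundle of finite rank $r(M^\bullet)$ on $\Mbar_{0,n}$. If $\{1,\dots,n\}=I\sqcup J$ with $|I|,|J|\ge2$, then
\begin{equation}\label{eq:rank}
r(M^\bullet)=\sum_{W\in\sW}r(M^I\ot W')\,r(W\ot M^J).
\end{equation}
\end{theorem}

Three-point conformal blocks are intertwining operators, so $r(M^1\ot M^2\ot W')=N_{M^1M^2}^W$; see \cite{Liu23} and \cite[Proposition~2.6]{Liu26}. Induction on $m\ge2$ using \eqref{eq:rank} now gives
\begin{equation}\label{eq:fusion}
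[M^1]\cdots[M^m]=\sum_{W\in\sW}r(M^1\ot\cdots\ot M^m\ot W')\,[W].
\end{equation}

\subsection{The chiral Lie algebra on the line and at a node}
Let $a_{[p]}$ be the formal mode that acts on every module as $a_{(p)}$. The span of the formal modes carries the involution
\[
\vartheta(a_{[p]})=(-1)^{k-1}\sum_{j\ge0}\frac1{j!}\bigl(L(1)^ja\bigr)_{[2k-p-j-2]},\qquad a\in V_k;
\]
see \cite[Section~1]{DGT24}. Note that $\vartheta(a_{[p]})$ has degree $p+1-k$. The contragredient action is characterized by $\langle\vartheta(x)\xi,w\rangle=-\langle\xi,xw\rangle$ for $\xi\in W'$ and $w\in W$.

\subsubsection{The projective line}
Attach modules $M^1,\dots,M^m$, with $m\ge2$, to distinct points $z_1=0,z_2,\dots,z_m\in\C$, and a module $E$ to $\infty$. Use the coordinates $z-z_i$ and $1/z$. The chiral Lie algebra is spanned by the sections $a\ot g(z)\,dz$, where $a\in V$ and $g$ is a rational function regular away from the marked points. If $g=\sum_pg_pz^p$ at infinity, this section imposes on $\V_{\PP^1}(M^\bullet\ot E)$ the relation
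\begin{equation}\label{eq:ward}
\sum_{i=1}^m\Bigl[\Res_{t=0}\,g(z_i+t)\,Y^{(i)}(a,t)u\,dt\ \ot\ \nu\Bigr]+\sum_pg_p\bigl[u\ot\vartheta(a_{[p]})\nu\bigr]=0
\end{equation}
for $u\in M^\bullet$ and $\nu\in E$. The superscript $(i)$ denotes action on the $i$-th factor, and only finitely many terms are nonzero. This is the definition of coinvariants written in coordinates; compare \cite[Lemma~2.5]{Liu26}.

\subsubsection{A node}
Suppose that every component of $C$ has a marked point. Normalizing one node gives stable pointed curves $C_+$ and $C_-$. They carry the old marked points, indexed by $I$ and $J$ respectively, and the preimages $q_+$ and $q_-$ of the node. For $W\in\sW$ choose a basis $\{e_{W,s}\}$ of $W(0)$, with dual basis $\{e^*_{W,s}\}$ of $W'(0)$. The \emph{factorization map} is
\begin{equation}\label{eq:h}
\begin{aligned}
h\colon\V_C(M^I\ot M^J)&\longrightarrow\bigoplus_{W\in\sW}\V_{C_+}(M^I\ot W')\ot\V_{C_-}(W\ot M^J),\\
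[u\ot v]&\longmapsto\sum_{W,s}[u\ot e^*_{W,s}]\ot[e_{W,s}\ot v].
\end{aligned}
\end{equation}
It is well defined for a reason local to the node. An element of the chiral Lie algebra of $C$ restricts to elements of those of $C_\pm$. Their expansions at $q_\pm$ contain only modes of degree at most $0$, and $\vartheta$ exchanges the parts of degree $0$ \cite[Proposition~3.3.1]{DGT24}. Such a pair annihilates $\sum_se^*_{W,s}\ot e_{W,s}$.

By Theorem~\ref{thm:DGT}, the source and target of $h$ have the same finite dimension. We need nothing else about $h$.

\section{VOA approach to global generation}\label{sec:proof}

In this section we prove Theorem~B. It is the combination of Lemma~\ref{lem:N} and Theorem~\ref{thm:main}.

\subsection{Strong geometric reducibility}
Let $U$ be a graded space of quasi-primary strong generators of $V$, and put $U_+=U\cap V_+$. Let $\sU(\widehat{V_1})$ be the unital algebra generated by the modes of elements of $V_1$.

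\begin{definition}[{\cite[Definition~3.21]{CL26}}]\label{def:sgr}
A set $\cS\subseteq\sW$ is \emph{strongly geometrically reducible} if:
\begin{enumerate}
\item[($\cS1$)] $\cS$ is fusion closed;
\item[($\cS2$)] each $M\in\cS$ is spanned by the vectors $b^1_{(-p_1)}\cdots b^l_{(-p_l)}v$ with $l\ge0$, $b^i\in U_+$, $p_i\ge0$ and $v\in M(0)$;
\item[($\cS3$)] $b_{(p)}M(0)\subseteq\sU(\widehat{V_1})M(0)$ for all $M\in\cS$, $b\in U_+$ and $p\ge0$.
\end{enumerate}
\end{definition}

Recall that $D(M)=\spn\{a_{(-1)}v: a\in V_+,\ v\in M\}$. This graded subspace is denoted $C_1(M)$ in \cite{Hua05}. Since $p!\,a_{(-p-1)}=(L(-1)^pa)_{(-1)}$, we have
\begin{equation}\label{eq:negative}
a_{(-p)}M\subseteq D(M)\qquad\text{for }a\in V_+\text{ and }p\ge1.
\end{equation}

\begin{lemma}\label{lem:N}
If $\cS$ satisfies $(\cS2)$ and $(\cS3)$, then every $M\in\cS$ satisfies \eqref{N}.
\end{lemma}

\begin{proof}
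Put $B=M(0)+D(M)$. By ($\cS2$) and \eqref{eq:negative}, it suffices to show that $b_{(0)}B\subseteq B$ for $b\in U_+$. For $a\in V_+$ we have $b_{(0)}a\in V_+$ and
\[
b_{(0)}a_{(-1)}v=a_{(-1)}b_{(0)}v+(b_{(0)}a)_{(-1)}v,
\]
so $b_{(0)}$ preserves $D(M)$. The modes of $V_1$ and the identity span a Lie algebra, and the modes $a_{(p)}$ with $a\in V_1$ and $p\ge0$ preserve $M(0)$. Ordering these to the right by the Poincar\'e--Birkhoff--Witt theorem and using \eqref{eq:negative}, we get $\sU(\widehat{V_1})M(0)\subseteq B$. Hence $b_{(0)}M(0)\subseteq B$ by ($\cS3$).
\end{proof}

\subsection{Smooth case}
We use the points and coordinates of \eqref{eq:ward}.

\begin{proposition}\label{prop:cyclic}
Let $M^1,\dots,M^m$ satisfy \eqref{N}, and let $E$ be a module generated by a vector $\beta\in E(0)$. Then the map
\[
M^\bullet(0)\longrightarrow\V_{\PP^1}(M^\bullet\ot E),\qquad u\longmapsto[u\ot\beta],
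\]
is surjective.
\end{proposition}

\begin{proof}
Consider the subspace of all $\nu\in E$ with $[M^\bullet\ot\nu]\subseteq[M^\bullet\ot\beta]$. By \eqref{eq:ward} with $g=z^p$, $p\in\Z$, it is stable under every $\vartheta(a_{[p]})$. Since $\vartheta$ is an involution, it is a submodule. It contains $\beta$, so it equals $E$. Thus every class has the form $[u\ot\beta]$ with $u\in M^\bullet$.

Next take $a\in V_k$ with $k\ge1$, and $g=(z-z_i)^{-1}$. At infinity only the powers $z^p$ with $p\le-1$ occur. For these, $\vartheta(a_{[p]})$ has degree $p+1-k<0$ and annihilates $\beta$. So for homogeneous $w\in M^\bullet$, relation \eqref{eq:ward} reads
\begin{equation}\label{eq:nahm}
\bigl[a^{(i)}_{(-1)}w\ot\beta\bigr]=\sum_{j\ne i}\sum_{p\ge0}(z_i-z_j)^{-p-1}\bigl[a^{(j)}_{(p)}w\ot\beta\bigr].
\end{equation}
The vector on the left has total degree $\deg w+k$, and those on the right have the smaller degrees $\deg w+k-p-1$. By \eqref{N}, each $M^i(d)$ with $d>0$ lies in $D(M^i)$. Hence every homogeneous $u\in M^\bullet$ of positive degree is a sum of vectors $a^{(i)}_{(-1)}w$ of that degree. Induction on the degree using \eqref{eq:nahm} gives $[u\ot\beta]\in[M^\bullet(0)\ot\beta]$.
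\end{proof}

\subsection{Nodal case}
The factorization map \eqref{eq:h} singles out the module and vector
\[
E_\circ=\bigoplus_{W\in\sW}W'\ot W(0),\qquad \beta_\circ=\sum_{W,s}e^*_{W,s}\ot e_{W,s}\in E_\circ(0).
\]
Here $V$ acts on the factors $W'$, and the $W(0)$ are multiplicity spaces. The next lemma is a standard form of the density theorem.

\begin{lemma}\label{lem:schur}
The vector $\beta_\circ$ generates $E_\circ$.
\end{lemma}

\begin{proof}
Otherwise, since $E_\circ$ is semisimple, some nonzero homomorphism $\phi\colon E_\circ\to W'$ with $W\in\sW$ kills $\beta_\circ$. By Schur's lemma, $\phi$ is the projection to $W'\ot W(0)$ followed by $\id\ot\lambda$, for some nonzero $\lambda\in W(0)^*$. Then $\phi(\beta_\circ)=\sum_s\lambda(e_{W,s})e^*_{W,s}=\lambda\ne0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cS\subseteq\sW$ be a fusion closed set whose members satisfy \eqref{N}. Then $\Psi$ is surjective for all $n\ge3$ and all $M^1,\dots,M^n\in\cS$.
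\end{theorem}

\begin{proof}
By Nakayama's lemma it suffices to show that each $\Psi_C$ is surjective. The module $V$ is the unit for fusion, and it satisfies \eqref{N} because $a=a_{(-1)}\vac$. So we may assume that $V\in\cS$. By propagation of vacua and $V(0)=\C\vac$, we may then assume that every component of $C$ has a marked point. For such curves we use induction on the number of components, for all $n$ and all tuples in $\cS$ at once.

If $C$ is smooth, apply Proposition~\ref{prop:cyclic} with $E=M^n$ and any nonzero $\beta\in M^n(0)$.

Otherwise the dual graph of $C$ is a tree with at least two vertices. Let $C_+\cong\PP^1$ be the component at a leaf, and normalize its node, taking $q_+=\infty$. In the notation of \eqref{eq:h}, put $K_W=\V_{C_+}(M^I\ot W')$. By Proposition~\ref{prop:cyclic} and Lemma~\ref{lem:schur}, the map
\[
\Theta\colon M^I(0)\longrightarrow\V_{C_+}(M^I\ot E_\circ)=\bigoplus_WK_W\ot W(0),\qquad
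u\longmapsto\sum_{W,s}[u\ot e^*_{W,s}]\ot e_{W,s},
\]
is surjective. By \eqref{eq:h}, the map $h\circ\Psi_C$ is the composite
\[
M^I(0)\ot M^J(0)\xrightarrow{\ \Theta\ot\id\ }\bigoplus_WK_W\ot W(0)\ot M^J(0)
\xrightarrow{\ \bigoplus\id\ot\Psi_{C_-}\ }\bigoplus_WK_W\ot\V_{C_-}(W\ot M^J).
\]
The second arrow is surjective too. Indeed, if $W\notin\cS$, then $K_W=0$ by \eqref{eq:fusion} and fusion closedness. If $W\in\cS$, the induction hypothesis applies to $W\ot M^J$ on $C_-$, which has fewer components and a marked point on each.

Thus $h\circ\Psi_C$ maps onto a space whose dimension is $\dim\V_C(M^\bullet)$, by Theorem~\ref{thm:DGT}. Therefore $\Psi_C$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem B]
By ($\cS1$) and Lemma~\ref{lem:N}, the set $\cS$ satisfies the hypotheses of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
We used ($\cS3$) only for $p=0$, and we did not use that the generators are quasi-primary. Fusion closedness entered once, to keep the module at $q_-$ inside $\cS$. It cannot be omitted, by the example in \cite[Section~4.5]{CL26}.
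\end{remark}

\section{Examples of globally generated coinvariant bundles}\label{sec:examples}

Condition \eqref{N} can be checked without choosing generators of $V$.

\begin{example}
If $M=\sU(\widehat{V_1})M(0)$, then $M$ satisfies \eqref{N}, as the proof of Lemma~\ref{lem:N} shows. When $V$ is generated by $V_1$, this holds for every irreducible module. Taking $\cS=\sW$ recovers the theorem of \cite{Fak12} and the strongly rational case of \cite{DG23}. The same observation covers the modules over simple current extensions in \cite[Section~4.4]{CL26}.
\end{example}

\begin{example}
Let $Q$ be a simply laced root lattice with weight lattice $P$, and let $L=\sqrt k\,Q$ with $k\in\Z_{\ge1}$. The $V_L$-modules $M=V_{L+\sqrt k\lambda}$, for $\lambda\in P/Q$, form a group under fusion \cite{DL93}. By \eqref{eq:negative} applied to the Heisenberg modes, $M$ is spanned by $D(M)$ and the vectors $e^{\sqrt k\mu}$ with $\mu\in\lambda+Q$.

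If $(\mu|\gamma)\le1$ for all roots $\gamma$, then each component of $\mu$ is zero or conjugate to a minuscule weight. In that case $\mu$ is a shortest vector of its coset, and $e^{\sqrt k\mu}\in M(0)$. Otherwise $d=k(\gamma|\mu-\gamma)\ge0$ for some root $\gamma$, and $e^{\sqrt k\mu}$ is a multiple of
\[
\bigl(e^{\sqrt k\gamma}\bigr)_{(-d-1)}e^{\sqrt k(\mu-\gamma)}\in D(M).
\]
So \eqref{N} holds and Theorem~\ref{thm:main} applies. This includes the lattice examples of \cite[Section~4.4]{CL26}, and also the type $A$ family obtained from Theorem~A in \cite[Section~5.2]{CL26}.
\end{example}

\section{Cohomological approach to global generation}\label{sec:A}

\begin{proof}[Proof of Theorem A]
In genus zero, \cite[Corollary~2]{DGT22} states that, in $H^2(\Mbar_{0,n};\mathbb Q)$,
\[
c_1\V(V;M^\bullet)=r(M^\bullet)\sum_{i=1}^n\cw(M^i)\,\psi_i-\sum_{\{I,J\}}\sum_{W\in\sW}\cw(W)\,r(M^I\ot W')\,r(W\ot M^J)\,\delta_{I,J},
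\]
where $\delta_{I,J}$ runs over the boundary divisors. By \eqref{eq:fusion}, $r(M^I\ot W')$ is the coefficient of $[W]$ in $\prod_{i\in I}[M^i]$. By \eqref{eq:fusion}, propagation of vacua and $V'\cong V$, the ranks $r(M^\bullet)$ and $r(W\ot M^J)$ are the coefficients of $[V]$ in the corresponding products.

The homomorphism $f$ maps $\cS$ injectively into the basis of $\mathscr F(\widetilde V)$, so it preserves all these coefficients. Only modules in $\cS$ contribute to the formula for $V$, and only modules in $f(\cS)$ contribute to the formula for $\widetilde V$. The two formulas therefore agree term by term, except that each conformal weight is multiplied by $k$. So the two line bundles in Theorem~A have the same rational first Chern class. They are isomorphic, since $c_1$ identifies $\operatorname{Pic}(\Mbar_{0,n})$ with the torsion-free group $H^2(\Mbar_{0,n};\Z)$ \cite{Kee92}. Finally, a positive power of a globally generated line bundle is globally generated.
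\end{proof}

\begin{thebibliography}{DGT24}

\bibitem[Cha25]{Cha25}
A.~Chakravarty, \emph{Positivity of coinvariant divisors on $\overline{\mathrm M}_{0,n}$ and the parafermions}, arXiv:2506.17593.

\bibitem[CL26]{CL26}
A.~Chakravarty and J.~Liu, \emph{Global generation of coinvariant vector bundles on $\overline{\mathrm M}_{0,n}$}, arXiv:2611.17734.

\bibitem[DG23]{DG23}
C.~Damiolini and A.~Gibney, \emph{On global generation of vector bundles on the moduli space of curves from representations of vertex operator algebras}, Algebr. Geom. \textbf{10} (2023); arXiv:2107.06923.

\bibitem[DGT21]{DGT21}
C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{Conformal blocks from vertex algebras and their connections on $\overline{\mathcal M}_{g,n}$}, Geom. Topol. \textbf{25} (2021); arXiv:1901.06981.

\bibitem[DGT22]{DGT22}
C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{Vertex algebras of CohFT-type}, in: Facets of Algebraic Geometry, Vol.~I, Cambridge Univ. Press, 2022; arXiv:1910.01658.

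\bibitem[DGT24]{DGT24}
C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{On factorization and vector bundles of conformal blocks from vertex algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024); arXiv:1909.04683.

\bibitem[DL93]{DL93}
C.~Dong and J.~Lepowsky, \emph{Generalized Vertex Algebras and Relative Vertex Operators}, Progr. Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem[Fak12]{Fak12}
N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012), 145--176.

\bibitem[Hua05]{Hua05}
Y.-Z.~Huang, \emph{Differential equations and intertwining operators}, Commun. Contemp. Math. \textbf{7} (2005), 375--400.

\bibitem[Kee92]{Kee92}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[Liu23]{Liu23}
J.~Liu, \emph{A proof of the fusion rules theorem}, Comm. Math. Phys. \textbf{401} (2023); arXiv:2009.14622.

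\bibitem[Liu26]{Liu26}
J.~Liu, \emph{Rational vertex operator algebras with $C_1$-cofinite modules}, arXiv:2612.33254.

\bibitem[Nah94]{Nah94}
W.~Nahm, \emph{Quasi-rational fusion products}, Internat. J. Modern Phys. B \textbf{8} (1994); arXiv:hep-th/9402039.

\bibitem[TUY89]{TUY89}
A.~Tsuchiya, K.~Ueno and Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.

\end{thebibliography}
\end{document}
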